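\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\CCC}{{\mathcal C}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\LLL}{{\mathcal L}}
\newcommand{\MMM}{{\mathcal M}}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\EXT}{{\mathcal E}xt}
\newcommand{\HOM}{{\mathcal H}om}
\newcommand{\ns}{{\mathrm{ns}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
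\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\tr}{tr}

\title[Compactified Prymians via matrices of quadrics]
{The Markushevich--Tikhomirov Prymians via $2\times2$ matrices of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Markushevich and Tikhomirov that
their relative compactified Prymians of even degree are irreducible
symplectic $V$-manifolds, with 28 singular points of type $\CC^4/\{\pm1\}$
and a Lagrangian fibration in $(1,2)$-polarized abelian surfaces. One
$2\times2$ matrix identifies an open subset of the Prymian, containing all
its singular points, with the quotient of an open subset of a Hilbert square
by an involution. The proof needs neither the deformation theory of strictly
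semistable sheaves nor a description of the degenerate Prym surfaces.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Symplectic $V$-manifolds of dimension four go back to Fujiki \cite{F}, who
obtained them from finite quotients of products of surfaces. A $V$-manifold
is a variety with finite quotient singularities. It is called
\emph{symplectic} if its nonsingular locus carries a symplectic form, and
\emph{irreducible symplectic} if moreover it is complete and simply
connected, and this form spans the space of regular $2$-forms on the
nonsingular locus.

Markushevich and Tikhomirov \cite{MT} found a construction of another kind.
For a K3 double cover $S$ of a Del Pezzo surface of degree 2, they
compactified a family of Prym surfaces inside a moduli space of sheaves on
$S$, obtaining a fourfold $\PPP^{2m}$ for each even degree $2m$. Their main
result (\cite{MT}, Theorem 3.4, completed by Propositions 5.4 and 5.6) is
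that $\PPP^{2m}$ is an irreducible symplectic $V$-manifold, that its
singularities are 28 points of type $\CC^4/\{\pm1\}$, and that it has a
Lagrangian fibration in abelian surfaces with polarization of type $(1,2)$.

There are two difficulties. The first is that the 28 points represent
strictly semistable sheaves, so that the ambient moduli space is singular at
them. In \cite{MT} they are studied by means of Luna's slice theorem, the
obstruction map and the action of an involution on a tangent cone. Later work
on relative Prymians follows the same route, through Kuranishi models and
Ext-quivers; see \cite{ASF}, \cite{Mat} and, most recently, \cite{Ca}. The
second difficulty is simple connectedness. In \cite{MT} it is derived from a
birational model for $\PPP^0$, and from Leibman's theory of fiber bundles
with degenerations for $\PPP^2$. The general criterion of \cite{BCGPSV}
requires a very ample linear system on the Del Pezzo surface and does not
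cover this example.

The present note gives a direct proof of the whole statement, for every $m$
(Theorem \ref{main}). Write $S$ as the quartic $w^4+2qw^2+g=0$, where $q,g$
are forms in the three remaining variables. For $p=q+2z^2$, we have
$$
\det\begin{pmatrix}w^2+2zw+p&u\\ v&w^2-2zw+p\end{pmatrix}
=w^4+2qw^2+(p^2-uv).
$$
Thus a solution of $uv=p^2-g$ in forms $z,u,v$ on a line defines a sheaf on a
plane section of $S$. The same solution defines a pair of points on a second
quartic surface $S^*$. The sheaf determines the matrix up to conjugation, so
traces provide an inverse map, and an open subset of the Prymian is
identified with an open subset of $(S^*)^{[2]}/\iota$ for an involution
$\iota$. The 28 singular points then appear as the images of isolated fixed
points on a smooth fourfold. Simple connectedness follows from the Lefschetz
theorem for the plane sections of $S^*$, which embed into the Prym surfaces.
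The argument gives it even for the nonsingular locus; for $\PPP^0$ this
stronger property is recorded in the introduction to \cite{BCGPSV}.

Several ingredients are borrowed. The surface $S^*$ was introduced by Menet
\cite{Me-1} in order to dualize the fibration. Its plane sections are related
to those of $S$ by the bigonal construction, and their embedding into the
Prym surfaces is due to Pantazis \cite{P} and Barth \cite{B}. The dictionary
between polynomial matrices and sheaves on spectral curves is classical
\cite{Mum-2}, \cite{Beau-3}. The involution $\iota$, the comparison with a
Hilbert square, and the change of degree by a theta-characteristic all occur
in \cite{MT}, though the Hilbert square used there is that of $S$ (see Remark
\ref{degree8}). What seems to be new is the matrix chart and its use at the
singular points. No result of \cite{MT} is used below.

The proof occupies Sections \ref{basic}--\ref{irred}. Section \ref{further}
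contains some consequences, among them the Euler number. The factorization of
the birational map as a Mukai flop, a separate statement of \cite{MT}, is not
treated here. The ground field is $\CC$.

\section{Definition and basic properties of the Prymians}\label{basic}

Let $f$ and $q$ be forms of degrees 4 and 2 in $x=(x_0,x_1,x_2)$, and put
$g=q^2-f$. A Del Pezzo surface $X$ of degree 2 has an equation $y^2=f$, and a
generic curve of $|-2K_X|$ is given by $y=q$. The double cover $w^2=y-q$ of
$X$ is the first of the two quartic surfaces
$$
S:\ (w^2+q)^2=f,\qquad\qquad S^*:\ (2w^2+q)^2=g
$$
in $\PP^3$. Its covering involution is $\tau:w\mapsto-w$, and the pullback of
$-K_X$ is the hyperplane class $H$. Neither surface contains the point
$o=(0:0:0:1)$. The only genericity assumption we need is the following:
\smallskip

\noindent(G)\quad\emph{The plane quartics $f=0$ and $g=0$ are smooth, and
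neither $S$ nor $S^*$ contains a line.}
\smallskip

It holds for generic $(f,q)$. Indeed, a line not passing through $o$ is the
graph $w=z$ of a linear form $z$ on a line $\ell\subset\PP^2$. It lies on $S$
if and only if $f=(z^2+q)^2$ on $\ell$. These are five conditions on $f$,
whereas lines depend on four parameters. The case of $S^*$ is symmetric.

Let $B$ be the dual plane. For $t\in B$, denote by $\ell_t\subset\PP^2$ the
corresponding line, by $f_t,g_t,q_t$ the restrictions to $\ell_t$, and by
$\Pi_t\subset\PP^3$ the plane through $o$ lying over $\ell_t$. The curves
$C_t=S\cap\Pi_t$ and $C^*_t=S^*\cap\Pi_t$ form families $\CCC$, $\CCC^*$
over $B$.

The $w$-derivative of the equation of $S$ is $4w(w^2+q)$. The $x$-derivatives
are those of $g$ where $w=0$, and those of $-f$ where $w^2+q=0$. So $S$ is
smooth, and $C_t$ is smooth exactly when $f_t$ and $g_t$ have simple roots.
By symmetry, $S^*$ is smooth too, and $C_t$, $C_t^*$ are smooth over the same
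open subset $U\subset B$.

\begin{lemma}\label{conics}
The curve $C_t$ is integral unless $\ell_t$ is one of the $28$ bitangents of
the quartic $f=0$. For a bitangent, $f_t=b^2$ with $b\ne0$, and $C_t$ is the
union of the two smooth conics $w^2+q_t\pm b=0$.
\end{lemma}

\begin{proof}
As $S$ contains no lines, a non-integral $C_t$ consists of smooth conics, and
$$
w^4+2q_tw^2+g_t=(w^2+2zw+p)(w^2-2zw+p').
$$
The coefficient of $w$ gives $z(p-p')=0$. If $p=p'$, then $p=q_t+2z^2$ and
$p^2=g_t$, so that $S^*$ contains the line $w=z$. Hence $p\neq p'$, $z=0$,
and $f_t=b^2$ with $b=(p-p')/2$. The converse is clear.
\end{proof}

We denote these pairs of conics by $Q_i,Q_i'$ ($i=1,\dots,28$).

Let $\MMM^{2m}$ be the moduli space of $H$-semistable pure 1-dimensional
sheaves $\FFF$ on $S$ with $c_1(\FFF)=H$ and $\chi(\FFF)=2m-2$. We use the
following standard facts (\cite{Sim}, \cite{Mu}, \cite{HL}). The space
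$\MMM^{2m}$ is projective. It is a good quotient of an open subset of a Quot
scheme by a reductive group, the closed orbits being those of polystable
sheaves, and this quotient commutes with base change. The Fitting support
defines a morphism $\varphi:\MMM^{2m}\to|H|$. The stable locus is smooth and
carries Mukai's symplectic form $\alpha$, given by the Yoneda product on
$\Ext^1(\FFF,\FFF)$. Sheaves with integral support are stable.

A flat family of pure 1-dimensional sheaves on $S$ has a locally free
resolution of length one. So the functor $\EXT^1(\,\cdot\,,\OOO_S)$ commutes
with base change; it also exchanges subsheaves and quotients. Therefore
$$
\kappa(\FFF)=\tau^*\EXT^1_S(\FFF,\OOO_S(m-1))
$$
defines a regular involution of $\MMM^{2m}$. For $\FFF$ supported on $C_t$,
adjunction gives
\begin{equation}\label{kappa}
\kappa(\FFF)=\tau^*\HOM(\FFF,\OOO_{C_t}(m))
=\tau^*\EXT^1_{\Pi_t}(\FFF,\OOO_{\Pi_t}(m-4)).
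\end{equation}
The fixed locus of $\tau$ in $|H|$ consists of $B$ and one isolated point.
Hence the part $Z^{2m}$ of $\Fix(\kappa)$ lying over $B$ is open and closed
in $\Fix(\kappa)$. We give it the reduced structure. Twisting by $\OOO_S(1)$
identifies $Z^{2m}$ with $Z^{2m+4}$.

\begin{lemma}\label{twist}
\'Etale locally over $B$, the varieties $Z^{2m}$ and $Z^{2m+2}$ are
isomorphic via the tensor product with a line bundle on $\CCC$ having degree
$1$ on each of the conics $Q_i,Q_i'$.
\end{lemma}

\begin{proof}
Near a given point of $B$, choose a point of $\ell_t$, depending regularly on
$t$, at which $fg\neq0$. After an \'etale base change $T\to B$, the four
points of $C_t$ above it form disjoint sections
$\sigma_1,\tau\sigma_1,\sigma_2,\tau\sigma_2$ in the smooth locus of the
fibers. Put $\theta=\OOO(\sigma_1+\sigma_2)$. Then
$\theta\otimes\tau^*\theta\simeq\OOO(1)$ on every fiber. Each of the conics
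is $\tau$-invariant and of degree 2 over $\ell_t$, so $\theta$ has degree 1
on it. By Lemma \ref{conics}, tensoring by $\theta$ adds $1/2$ to the slope
$\chi/\deg$ of every nonzero subsheaf. Thus it preserves semistability and
induces an isomorphism
$\MMM^{2m}\times_{|H|}T\to\MMM^{2m+2}\times_{|H|}T$. This isomorphism
commutes with $\kappa$ by \eqref{kappa}.
\end{proof}

Let $V^{2m}$ be the part of $Z^{2m}$ over $U$. Its fiber over $t$ is
$$
P_t^{2m}=\{\LLL\in\Pic^{2m}(C_t)\mid
\LLL\otimes\tau^*\LLL\simeq\OOO_{C_t}(m)\}.
$$

\begin{lemma}\label{prym}
The map $V^{2m}\to U$ is smooth and projective. Its fibers are translates of
the Prym varieties $\Prym(C_t,\tau)$, which are abelian surfaces with
polarization of type $(1,2)$.
\end{lemma}

\begin{proof}
The first assertion holds because $V^{2m}$ is the fixed locus of a fiberwise
involution on the smooth family $\Pic^{2m}(\CCC_U/U)$. For the second, we may
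take $m=0$ by Lemma \ref{twist}, and the argument is classical (\cite{Mum-1};
\cite{BL}, 11.4 and 12.1--12.3). The quotient map $\rho:C_t\to E_t$ is a
ramified double cover of a curve of genus 1, so $\rho^*:J(E_t)\to J(C_t)$ is
injective. Hence the dual map $\Nm$ has connected kernel, and
$P_t^0=\ker(\rho^*\circ\Nm)=\ker\Nm$ is the abelian subvariety complementary
to $J(E_t)$. The theta-divisor of $J(C_t)$ has degree 2 on $J(E_t)$, so it
has type $(1,2)$ on the complement.
\end{proof}

In particular, $V^{2m}$ is irreducible of dimension 4.

\begin{definition}
The relative compactified Prymian $\PPP^{2m}$ is the connected component of
$\Fix(\kappa)$ containing $V^{2m}$.
\end{definition}

\begin{lemma}\label{sympl}
The stable part of $Z^{2m}$ is smooth, and $\alpha$ restricts to a symplectic
form on it. This form vanishes on the surfaces $P_t^{2m}$, $t\in U$.
\end{lemma}

\begin{proof}
For a flat family $\FFF$ of stable sheaves over a smooth base $Y$, the
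pullback of $\alpha$ is, up to a constant factor, the component of
$\ch_2(\FFF)\in H^2(\Omega^2_{Y\times S})$ in
$H^0(\Omega^2_Y)\otimes H^2(\OOO_S)$; see \cite{HL}, 10.3. A twist by
$\OOO_S(1)$ does not affect this component. The passage to
$\EXT^1(\FFF,\OOO)=R\HOM(\FFF,\OOO)[1]$ changes its sign. So does $\tau^*$,
because $S/\tau=X$ is rational. Therefore $\kappa^*\alpha=\alpha$.

The fixed locus of an involution on a smooth variety is smooth. The two
eigenspaces of $d\kappa$ at a fixed point are $\alpha$-orthogonal, so
$\alpha$ is nondegenerate on each of them. Finally, on the tangent space
$\Ext^1_{C_t}(\LLL,\LLL)$ to $\Pic^{2m}(C_t)$, the Yoneda product factors
through $\Ext^2_{C_t}(\LLL,\LLL)=0$.
\end{proof}

\section{A matrix chart of $Z^4$}\label{chart}

In this section $m=2$, so that the sheaves have $\chi=2$. We denote by $T$
any of the three standard affine charts of $B$, and by a subscript $T$ the
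part of a space lying over $T$. Two of the $x_i$ serve as coordinates on all
the lines $\ell_t$, $t\in T$, and a \emph{form} will mean a binary form in
these two variables.

The Hilbert square $N=(S^*)^{[2]}$ is a smooth irreducible fourfold with
$h^{2,0}=1$ \cite{F}, \cite{Beau-2}. Let $N^\circ\subset N$ consist of those
$\xi$ whose span $\langle\xi\rangle$ does not pass through $o$. The lines
through $o$ form a plane, and each contains finitely many $\xi$. So
$N\setminus N^\circ$ has codimension 2.

For $\xi\in N^\circ$, the line $\langle\xi\rangle$ is the graph $w=z$ of a
linear form $z$ on some $\ell_t$, and $\xi$ is cut out on it by a quadratic
form $u$. The inclusion $\xi\subset S^*$ means that
\begin{equation}\label{uv}
uv=p^2-g_t,\qquad\text{where}\quad p=q_t+2z^2,
\end{equation}
for a unique quadratic form $v$. The right hand side is never zero, as $S^*$
contains no lines. Hence $N^\circ_T$ is the quotient of the affine scheme of
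solutions $(t,z,u,v)$ of \eqref{uv} by the free action
$(u,v)\mapsto(cu,c^{-1}v)$ of $\CC^*$. In particular, $N^\circ_T$ is affine,
and its coordinate ring $\Lambda$ is generated over $\OOO(T)$ by the
coefficients $z_k$ of $z$ and the products $u_iv_j$ of the coefficients of
$u$ and $v$.

Define an involution of $N^\circ$ by
$$
\iota(t,z,u,v)=(t,-z,v,u).
$$
At a fixed point, $z=0$ and $u,v$ are proportional, so we can normalize
$u=v=b$, and \eqref{uv} becomes $b^2=f_t$. Thus $\iota$ has exactly 28 fixed
points, one for each bitangent of $f=0$. Near an isolated fixed point, an
involution of a complex manifold is $-1$ in suitable coordinates.
Consequently, \emph{$N^\circ/\iota$ has exactly $28$ singular points, all of
analytic type $\CC^4/\{\pm1\}$.}

\begin{definition}
A sheaf on $C_t$ is \emph{monic} if it is the cokernel of a map
$$
A=w^2I+wA_1+A_2:\ \OOO_{\Pi_t}(-2)^2\longrightarrow\OOO_{\Pi_t}^2,
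$$
where $A_i$ is a $2\times2$ matrix of forms of degree $i$. Let $\MMM^\circ$
be the set of points of $\varphi^{-1}(B)\subset\MMM^4$ whose polystable
representative is monic, with $A_2$ not a scalar matrix.
\end{definition}

By \eqref{kappa}, the involution acts on monic sheaves by the rule
\begin{equation}\label{transpose}
\kappa(\coker A(w))=\coker A(-w)^{\mathsf T}.
\end{equation}

\begin{lemma}\label{monic}
(i) A monic sheaf determines $A$ up to conjugation by a constant matrix.

(ii) The set $\MMM^\circ$ is open in $\varphi^{-1}(B)$. The trace of any
product of coefficient matrices of $A_1,A_2$ is a regular function on
$\MMM^\circ_T$.
\end{lemma}

\begin{proof}
Let $\pi:C_t\to\ell_t$ be the projection from $o$. For $\FFF=\coker A$,
division with remainder by the monic polynomial $A$ gives
$\pi_*\FFF=\OOO^2\oplus w\,\OOO(-1)^2$. So, putting $W=H^0(\FFF)$, we have
\begin{equation}\label{star}
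H^1(\FFF)=0,\qquad
(1,w):W\otimes\bigl(\OOO\oplus\OOO(-1)\bigr)
\xrightarrow{\ \sim\ }\pi_*\FFF .
\end{equation}
Conversely, let a sheaf $\FFF$ with $\chi=2$ satisfy \eqref{star}. Then
$\dim W=2$, and there are unique $A_i\in\End W\otimes H^0(\OOO_{\ell_t}(i))$
such that
$$
w^2s+wA_1s+A_2s=0\quad\text{in } H^0(\FFF(2))\quad\text{for all } s\in W .
$$
The resulting map $\coker A\to\FFF$ is an isomorphism, because its direct
image under $\pi$ is one. This proves (i).

By cohomology and base change, \eqref{star} is an open condition in flat
families. Where it holds, the spaces $W$ form a vector bundle and $A_1,A_2$
vary regularly. Write $\MMM^4_T$ as the good quotient of the corresponding
part $R$ of the Quot scheme. The monic sheaves with nonscalar $A_2$ form an
invariant open subset $R^\circ\subset R$, and the traces are invariant
regular functions on $R^\circ$. The image of $R\setminus R^\circ$ in
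$\MMM^4_T$ is closed. It consists of the points whose closed orbit lies in
$R\setminus R^\circ$, so its complement is $\MMM^\circ_T$. Thus
$\MMM^\circ_T$ is open, its preimage lies in $R^\circ$, and the traces
descend to it.
\end{proof}

To a solution $\xi=(t,z,u,v)$ of \eqref{uv} we attach the matrix
$$
A_\xi=\begin{pmatrix}w^2+2zw+p&u\\ v&w^2-2zw+p\end{pmatrix}.
$$
Its determinant is $w^4+2q_tw^2+g_t$, the equation of $C_t$.

\begin{proposition}\label{key}
The map $\xi\mapsto[\coker A_\xi]$ induces an isomorphism $\Phi$ of
$N^\circ/\iota$ onto the open subset $Z^4\cap\MMM^\circ$ of $Z^4$. The
strictly semistable points of $Z^4$ are the classes of the sheaves
$\OOO_{Q_i}\oplus\OOO_{Q_i'}$, and they are the images of the $28$ fixed
points of $\iota$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Phi$ is a morphism to $Z^4\cap\MMM^\circ$.}
The cokernels form a flat family of pure sheaves on $S$, with Fitting
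supports $C_t$ and $\chi=2$. They are generated by global sections. Hence a
pure quotient supported on a conic is a line bundle of nonnegative degree on
$\PP^1$, and its slope is at least $1/2$. By Lemma \ref{conics}, the
cokernels are semistable.

Rescaling $(u,v)$ conjugates $A_\xi$ by a diagonal matrix. Further,
$$
A_\xi(-w)^{\mathsf T}=A_{\iota\xi}(w)=
\begin{pmatrix}0&1\\1&0\end{pmatrix}A_\xi(w)
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
By \eqref{transpose}, we obtain a morphism $\Phi:N^\circ/\iota\to Z^4$.

A polystable but not stable sheaf of $Z^4$ is a sum of line bundles with
$\chi=1$ on $Q_i$ and $Q_i'$, so it is $\OOO_{Q_i}\oplus\OOO_{Q_i'}$. This is
the cokernel of $A_\xi$ for the fixed point $\xi=(t,0,b,b)$, since that
matrix is conjugate to $\diag(w^2+q_t+b,\,w^2+q_t-b)$. So every point of the
image of $\Phi$ has a polystable representative of the form $\coker A_\xi$.
As $u\ne0$, the image lies in $\MMM^\circ$.

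\emph{Step 2: $\Phi:N^\circ_T/\iota\to\MMM^\circ_T$ is a closed embedding.}
Let $K_k$ be the coefficient matrices of $\frac12A_1$, and $L_i$ those of the
traceless part of $A_2$. Consider the homomorphism of $\OOO(T)$-algebras
$\delta(r)=\diag(r,\iota^*r)$ from $\Lambda$ to the matrices over $\Lambda$.
For $A=A_\xi$ we have
$$
K_k=\begin{pmatrix}z_k&0\\0&-z_k\end{pmatrix}=\delta(z_k),\qquad
L_iL_j=\begin{pmatrix}u_iv_j&0\\0&v_iu_j\end{pmatrix}=\delta(u_iv_j).
$$
The $z_k$ and $u_iv_j$ generate $\Lambda$. So for every $r\in\Lambda$, the
matrix $\delta(r)$ is a polynomial in the $K_k$ and $L_iL_j$ with
coefficients in $\OOO(T)$. By Lemma \ref{monic}, its trace $r+\iota^*r$ is
the pullback of a regular function on $\MMM^\circ_T$. Every invariant element
of $\Lambda$ has this form. Hence there is a morphism
$h:\MMM^\circ_T\to\CC^n$ such that $h\circ\Phi$ is a closed embedding of the
affine variety $N^\circ_T/\iota$. As $h$ is separated, $\Phi$ is a closed
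embedding too.

\emph{Step 3: $\Phi$ is onto $Z^4\cap\MMM^\circ$.}
Let $\FFF=\coker A$ be a polystable sheaf representing a point of this set.
As $\det A$ is the equation of $C_t$, it has no term in $w^3$, so $\tr A_1=0$
and
$$
A=(w^2+p)I+2wK+L,\qquad \tr K=\tr L=0,\quad L\neq0,
$$
for some quadratic form $p$. Conjugation by
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ takes any
traceless $2\times2$ matrix to minus its transpose. Hence
$A(-w)^{\mathsf T}$ is conjugate to $(w^2+p)I+2wK-L$. The sheaf
$\kappa(\FFF)$ is polystable and has the same class as $\FFF$, so it is
isomorphic to $\FFF$. By \eqref{transpose} and Lemma \ref{monic}(i), there is
$\gamma\in GL_2(\CC)$ with
$$
\gamma K\gamma^{-1}=K,\qquad \gamma L\gamma^{-1}=-L.
$$
As $L\ne0$, the ratio of the eigenvalues of $\gamma$ is $-1$. In an
eigenbasis of $\gamma$, we therefore have $K=\diag(z,-z)$ and
$L=\left(\begin{smallmatrix}0&u\\v&0\end{smallmatrix}\right)$. The equality
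$\det A=w^4+2q_tw^2+g_t$ is now exactly \eqref{uv}, so $A=A_\xi$ for some
$\xi$.
\end{proof}

\section{The structure of $\PPP^{2m}$}\label{structure}

\begin{theorem}[Markushevich--Tikhomirov]\label{main}
Assume \emph{(G)}, and let $m\in\ZZ$. Then the following assertions hold:

(i) $\PPP^{2m}$ is an irreducible projective fourfold. It has exactly $28$
singular points, the classes of the sheaves
$\OOO_{Q_i}((m-2)pt)\oplus\OOO_{Q_i'}((m-2)pt)$, and each is analytically
equivalent to $(\CC^4/\{\pm1\},0)$.

(ii) $\PPP^{2m}$ is a symplectic $V$-manifold, and $\varphi:\PPP^{2m}\to B$
is a Lagrangian fibration. Its fiber over $t\in U$ is isomorphic to the
$(1,2)$-polarized abelian surface $\Prym(C_t,\tau)$.

(iii) $\PPP^{2m}$ and its nonsingular locus $\PPP^{2m}_\ns$ are simply
connected, and $h^0(\PPP^{2m}_\ns,\Omega^2)=1$. In particular, $\PPP^{2m}$ is
irreducible symplectic.
\end{theorem}

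\begin{proof}[Proof of (i) and (ii)]
By Lemma \ref{sympl} and Proposition \ref{key}, $Z^4$ is the union of two
open subsets: its stable part, which is smooth, and $N^\circ/\iota$. So its
singularities are the 28 strictly semistable points, of type
$\CC^4/\{\pm1\}$. The variety $N^\circ/\iota$ is irreducible, and it maps
onto $B$ because \eqref{uv} is solvable for every $(t,z)$. Hence it meets
$V^4$, and the 28 points lie in the closure of $V^4$.

Lemma \ref{twist} carries these conclusions over to every $m$, taking
$\OOO_{Q_i}\oplus\OOO_{Q'_i}$ to the sheaves listed in (i). In particular,
$Z^{2m}$ is normal, so its connected components are irreducible, and
$\PPP^{2m}$ is the closure of the open subset $V^{2m}$. This proves (i). The
nonsingular locus of $\PPP^{2m}$ is its stable part, so (ii) follows from
Lemmas \ref{prym} and \ref{sympl}.
\end{proof}

\section{Irreducibility of $\PPP^{2m}$}\label{irred}

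We now prove (iii). Since $\PPP^{2m}\simeq\PPP^{2m+4}$, we may assume that
$m=1$ or $2$. Recall that the fundamental group of a dense Zariski open
subset of a normal variety maps onto that of the variety. Recall also that
removing a subvariety of codimension at least 2 from a smooth variety does
not change its fundamental group.

Let $t\in U$ and $a=(x:z)\in C^*_t$. The number $p=q(x)+2z^2$ satisfies
$p^2=g(x)$, so
$$
w^4+2q(x)w^2+g(x)=(w^2+2zw+p)(w^2-2zw+p).
$$
The first factor defines a divisor $D_a$ of degree 2 on $C_t$, lying over the
point $x$ of $\ell_t$, and the second defines $\tau D_a$. Their sum is a line
section of $C_t$. We obtain a morphism
$$
j_t:C_t^*\longrightarrow P_t^2,\qquad a\mapsto\OOO_{C_t}(D_a),
$$
which varies algebraically with $t$.

\begin{lemma}\label{lefschetz}
The map $j_t$ is surjective on fundamental groups.
\end{lemma}

\begin{proof}
The divisor $D_a$ determines $a$, and the smooth plane quartic $C_t$ has no
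$g^1_2$. So $j_t$ is injective, hence a homeomorphism onto its image. The
image is an irreducible curve of geometric genus 3 on an abelian surface, so
it is ample. By the Lefschetz theorem (\cite{La}, Theorem 3.1.21), the
fundamental group of any effective ample divisor on a smooth projective
surface maps onto that of the surface.
\end{proof}

\begin{proposition}
The varieties $\PPP^{2m}_\ns$ and $\PPP^{2m}$ are simply connected.
\end{proposition}

\begin{proof}
Let $F\to U$ be the family with fibers $(C_t^*)^m$, and define
$$
\Psi:F\longrightarrow V^{2m},\qquad
(a_1,\dots,a_m)\mapsto\OOO_{C_t}(D_{a_1}+\dots+D_{a_m}).
$$
This is a map of $C^\infty$ fiber bundles over $U$ with connected fibers. By
Lemma \ref{lefschetz}, it is surjective on the fundamental groups of the
fibers. The homotopy sequences show that $\pi_1(F)$ maps onto
$\pi_1(V^{2m})$, and hence onto $\pi_1(\PPP^{2m}_\ns)$.

If $m=1$, let $Y=\CCC^*$; it is a $\PP^1$-bundle over $S^*$. If $m=2$, let
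$Y\subset S^*\times S^*$ consist of the pairs with distinct images in
$\PP^2$; its complement has codimension 2, and it maps to $B$ by taking the
line through the two images. In both cases $Y$ is smooth and simply
connected, it is birational to $F$ over $B$, and its fibers over $B$ have
codimension 2.

The rational map $\Psi:Y\dashrightarrow\PPP^{2m}$ is regular outside a subset
of codimension at least 2, since $\PPP^{2m}$ is projective. Remove from $Y$
this subset and the fibers over the 28 bitangents. What remains is a simply
connected variety $Y'$ with a morphism to $\PPP^{2m}_\ns$. Choose a dense
open subset $F'$ common to $F$ and $Y'$. Then
$\pi_1(F')\to\pi_1(\PPP^{2m}_\ns)$ is surjective and factors through
$\pi_1(Y')=1$. So $\PPP^{2m}_\ns$ is simply connected, and so is the normal
variety $\PPP^{2m}$.
\end{proof}

\begin{proposition}\label{forms}
$h^0(\PPP^{2m}_\ns,\Omega^2)=1$.
\end{proposition}

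\begin{proof}
A 2-form on $\PPP^4_\ns$ pulls back under $\Phi$ to a form on the complement
of a subset of codimension 2 in $N$, and so extends to $N$. The pullback is
injective and $h^{2,0}(N)=1$, which settles the case $m=2$.

Forms on the nonsingular locus of a $V$-manifold extend to any resolution
(\cite{St}, Lemma 1.11). So the number we want is $h^{2,0}$ of a smooth
projective compactification of $V^{2m}$. This is also $h^{2,0}$ of the
weight-2 part $W_2H^2(V^{2m})$, which is the quotient of $H^2$ of the
compactification by the classes of the boundary divisors (\cite{De}, 3.2).
The squaring map $V^2\to V^4$, $\LLL\mapsto\LLL^{\otimes2}$, is an isogeny on
each fiber over $U$, up to a choice of origins. By the Leray spectral
sequence, it induces an isomorphism on rational cohomology, hence an
isomorphism of mixed Hodge structures. The case $m=1$ thus follows from the
case $m=2$.
\end{proof}

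This completes the proof of Theorem \ref{main}.

\section{Further properties of $\PPP^{2m}$}\label{further}

The involution $\iota$ extends to $N$ as the composition of $\tau$ with
Beauville's involution $\xi\mapsto(\langle\xi\rangle\cap S^*)-\xi$, which is
regular in the absence of lines (\cite{Beau-1}, Section 6). It is symplectic,
since its differential at an isolated fixed point is $-1$. By \cite{Mon},
Theorem 4.1, its fixed locus consists of 28 points and a K3 surface $\Sigma$.
Let $M'$ be the blowup of $N/\iota$ along the image of $\Sigma$.

\begin{corollary}
$M'$ is an irreducible symplectic $V$-manifold with $28$ singular points of
type $\CC^4/\{\pm1\}$, and it is birational to $\PPP^0$. The Euler number of
$M'$ and of all the $\PPP^{2m}$ is $212$.
\end{corollary}

\begin{proof}
The blowup resolves a transversal $A_1$-singularity crepantly, so $M'$ is
symplectic with the stated singularities. It shares the open subset
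$N^\circ/\iota$ with $\PPP^4\simeq\PPP^0$. This subset is simply connected,
because $N^\circ$ is and $\iota$ has a fixed point. So $M'$ is simply
connected, and its 2-form is unique as in Proposition \ref{forms}. As
$\chi(N)=324$, we get $\chi(M')=\frac12(324+24+28)+24=212$.

Birational projective varieties with terminal singularities and trivial
canonical class have the same stringy Euler number \cite{Bat}. For both $M'$
and $\PPP^0$ this number is $\chi+28$, so $\chi(\PPP^0)=212$. Finally, the
fibers of $\PPP^{2m}\to B$ do not depend on $m$, by Lemma \ref{twist}.
\end{proof}

The value 212 is not new; see \cite{Me-2} for the cohomology of $M'$. The two
remarks below compare these results with the arXiv version of \cite{MT}.

\begin{remark}
\emph{Isolated fixed points.} Proposition 5.1 of \cite{MT} gives the Euler
number as $268=212+56$. The matrices exhibit 56 points of $Z^4$ that do not
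belong to $\PPP^4$. They are the monic sheaves with $L=0$, in the notation of
Step 3. For these, $p^2=g_t$ and $-\det K=(p-q_t)/2$. The latter form is not
a square, since $S^*$ contains no lines, and so it determines $K$ up to
conjugation. This gives two fixed points of $\kappa$ for each of the 28
bitangents of $g=0$. Step 2 does not use the condition on $A_2$, so
$N^\circ/\iota$ is closed in the whole monic locus, and these points are
isolated in $Z^4$. They are two of the four points counted in each such fiber
in Proposition 4.3(iv) of \cite{MT}.
\end{remark}

\begin{remark}\label{degree8}
\emph{The Abel--Prym map.} Lemma 5.2 of \cite{MT} states that the map
$S^{[2]}\dashrightarrow\PPP^0$, $\xi\mapsto\xi-\tau\xi$, has degree 2. Its
degree is in fact 8. Over $t\in U$, it factors as
$$
C_t^{(2)}\longrightarrow \Pic^2(C_t)/J(E_t)\xrightarrow{\ 1-\tau\ }P_t^0 .
$$
The first arrow has degree $\Theta\cdot J(E_t)=2$. The second has degree 4:
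the isogeny $P^0_t\to J(C_t)/J(E_t)$ has degree 4, and its composition with
$1-\tau$ is multiplication by 2, of degree 16. Proposition \ref{key} shows
that the birational description of $\PPP^0$ is valid once $S$ is replaced by
$S^*$.
\end{remark}

\begin{thebibliography}{BCGPSV}

\bibitem[ASF]{ASF} Arbarello, E., Sacc\`a, G., Ferretti, A.:
\emph{Relative Prym varieties associated to the double cover of an Enriques
surface}, J. Differential Geom. \textbf{100}, 191--250 (2015).

\bibitem[B]{B} Barth, W.: \emph{Abelian surfaces with $(1,2)$-polarization},
Adv. Stud. Pure Math. \textbf{10}, 41--84 (1987).

\bibitem[Bat]{Bat} Batyrev, V.: \emph{Stringy Hodge numbers of varieties with
Gorenstein canonical singularities}, In: Integrable systems and algebraic
geometry (Kobe/Kyoto, 1997), 1--32, World Scientific, 1998.

\bibitem[BCGPSV]{BCGPSV} Brakkee, E., Camere, C., Grossi, A., Pertusi, L.,
Sacc\`a, G., Viktorova, S.: \emph{Irreducible symplectic varieties via
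relative Prym varieties}, Adv. Math. \textbf{490}, 110826 (2026).

\bibitem[Beau-1]{Beau-1} Beauville, A.: \emph{Some remarks on K\"ahler
manifolds with $c_1=0$}, Progr. Math. \textbf{39}, 1--26 (1983).

\bibitem[Beau-2]{Beau-2} Beauville, A.: \emph{Vari\'et\'es k\"ahl\'eriennes
dont la premi\`ere classe de Chern est nulle}, J. Differential Geom.
\textbf{18}, 755--782 (1983).

\bibitem[Beau-3]{Beau-3} Beauville, A.: \emph{Jacobiennes des courbes
spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables},
Acta Math. \textbf{164}, 211--235 (1990).

\bibitem[BL]{BL} Birkenhake, C., Lange, H.: \emph{Complex Abelian Varieties},
2nd ed., Springer, 2004.

\bibitem[Ca]{Ca} Carini, R.: \emph{Irreducible symplectic varieties via
K3-del Pezzo double covers}, arXiv:2606.18357.

\bibitem[De]{De} Deligne, P.: \emph{Th\'eorie de Hodge II}, Publ. Math. IHES
\textbf{40}, 5--57 (1971).

\bibitem[F]{F} Fujiki, A.: \emph{On primitively symplectic compact K\"ahler
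$V$-manifolds of dimension four}, Progr. Math. \textbf{39}, 71--250 (1983).

\bibitem[HL]{HL} Huybrechts, D., Lehn, M.: \emph{The Geometry of Moduli
Spaces of Sheaves}, Vieweg, 1997.

\bibitem[La]{La} Lazarsfeld, R.: \emph{Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem[Mat]{Mat} Matteini, T.: \emph{A singular symplectic variety of
dimension $6$ with a Lagrangian Prym fibration}, Manuscripta Math.
\textbf{149}, 131--151 (2016).

\bibitem[Me-1]{Me-1} Menet, G.: \emph{Duality for relative Prymians
associated to K3 double covers of del Pezzo surfaces of degree $2$},
Math. Z. \textbf{277}, 893--907 (2014).

\bibitem[Me-2]{Me-2} Menet, G.: \emph{Beauville--Bogomolov lattice for a
singular symplectic variety of dimension $4$}, J. Pure Appl. Algebra
\textbf{219}, 1455--1495 (2015).

\bibitem[Mon]{Mon} Mongardi, G.: \emph{Symplectic involutions on deformations
of $K3^{[2]}$}, Cent. Eur. J. Math. \textbf{10}, 1472--1485 (2012).

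\bibitem[MT]{MT} Markushevich, D., Tikhomirov, A. S.: \emph{New symplectic
$V$-manifolds of dimension four via the relative compactified Prymian},
Internat. J. Math. \textbf{18}, 1187--1224 (2007); arXiv:math/0703168.

\bibitem[Mu]{Mu} Mukai, S.: \emph{Symplectic structure of the moduli space of
sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77}, 101--116
(1984).

\bibitem[Mum-1]{Mum-1} Mumford, D.: \emph{Prym varieties I}, In:
Contributions to analysis, 325--350, Academic Press, 1974.

\bibitem[Mum-2]{Mum-2} Mumford, D.: \emph{Tata Lectures on Theta II},
Birkh\"auser, 1984.

\bibitem[P]{P} Pantazis, S.: \emph{Prym varieties and the geodesic flow on
$SO(n)$}, Math. Ann. \textbf{273}, 297--315 (1986).

\bibitem[Sim]{Sim} Simpson, C. T.: \emph{Moduli of representations of the
fundamental group of a smooth projective variety I}, Publ. Math. IHES
\textbf{79}, 47--129 (1994).

\bibitem[St]{St} Steenbrink, J. H. M.: \emph{Mixed Hodge structure on the
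vanishing cohomology}, In: Real and complex singularities (Oslo, 1976),
525--563, Sijthoff and Noordhoff, 1977.

\end{thebibliography}
\end{document}
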